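\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\1{\mathbf{1}}
\def\sm{\smallsetminus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Apex sets and vanishing of local $h$-vectors]{Winding numbers, apex sets, and vanishing of local $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for all interior faces of a geometric triangulation of a simplex with vanishing relative local $h$-vector. In particular, every such face that admits an interior partition is a $U$-pyramid. Larson, Payne, and Stapledon had proved this under either of two additional hypotheses on the partition. For vertex-induced triangulations, we also characterize vanishing in the absence of certain odd cycles, and we prove a monotonicity theorem with a shift in degree.
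\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the faces that can occur in a triangulation of a simplex whose local $h$-vector is zero. Stanley asked for a characterization of these triangulations \cite[Problem~4.13]{Sta92}. The answer is known for geometric triangulations of dimension at most three \cite{dMGPSS20}, and the general problem is open; see \cite[Problem~2.12]{Ath16} and \cite{Sel25}. Its relative version arises in the study of the monodromy conjecture for nondegenerate singularities \cite{LPS22}.

Let $\sigma \colon \Gamma \to 2^V$ be a triangulation of a simplex, where $\sigma(G)$ denotes the carrier of a face $G$. We assume throughout that $\Gamma$ is \emph{vertex-induced}, meaning that $\sigma(G) = \bigcup_{w \in G} \sigma(w)$ for every $G$. All geometric triangulations have this property. Fix a face $E$, put $d = |V| - |E|$, and let $\ell(\Gamma,E) = (\ell_0, \ldots, \ell_d)$ be the relative local $h$-vector. Definitions are recalled in Section~\ref{sec:prelim}.

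A face $F \in \lk_\Gamma(E)$ is \emph{$E$-interior} if $\sigma(F \sqcup E) = V$. Given such a face and a subset $B \subset F$, set
\[
V_B := V \sm \sigma\big((F \sqcup E) \sm B\big),
\]
and write $V_w$ for $V_{\{w\}}$. We use the following terminology from \cite{LPS23}. A vertex $w \in F$ is an \emph{apex} if $V_w \neq \emptyset$, and $\A_F$ is the set of apices. The face $F$ is a \emph{$U$-pyramid} if $|V_w| = 1$ for some $w \in F$. An \emph{interior partition} is a decomposition $F = F_1 \sqcup F_2 \sqcup \A_F$ in which $F_1 \sqcup \A_F$ and $F_2 \sqcup \A_F$ are $E$-interior.

Suppose that $\ell(\Gamma,E) = 0$ and that $F$ has an interior partition. Larson, Payne, and Stapledon proved that $F$ is a $U$-pyramid in each of two cases:
\begin{enumerate}
\item[(i)] $|F_1| \leq 2$ \cite[Theorem~1.8]{LPS23};
\item[(ii)] $\Gamma$ is geometric and $V \sm \sigma(F_2 \sqcup E) = \bigcup_{w \in \A_F} V_w$ \cite[Theorem~4.1.3]{LPS22}.
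\end{enumerate}
They showed that their method for (i) fails when $|F_1| = 3$, and they asked for a common generalization \cite[Example~5.3 and Remark~1.9]{LPS23}. For geometric triangulations, we show that neither condition on the partition is needed. Our main theorem also applies to faces with no interior partition. To state it, we extend the notion of an apex from vertices to sets of vertices.

\begin{definition}
Let $F$ be an $E$-interior face. A subset $B \subset F$ is \emph{divisible} if $B = B_1 \sqcup B_2$ for some possibly empty sets with $V_{B_1} = V_{B_2} = \emptyset$. An \emph{apex set} of $F$ is a minimal subset that is not divisible. A \emph{$U$-set} of $F$ is an apex set $B$ with $|V_B| = |B|$.
\end{definition}

\noindent Subsets of divisible sets are divisible, and the apex sets of size one are the apices. Thus $F$ is a $U$-pyramid exactly when it has a $U$-set of size one. It has an interior partition exactly when $F \sm \A_F$ is divisible, that is, when all of its apex sets have size one. Seymour's theorem on minimal non-two-colorable hypergraphs \cite{Sey74} gives $|V_B| \geq |B|$ for every apex set, so the $U$-sets are the extremal ones.

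\begin{theorem}\label{thm:main}
Let $\Gamma$ be a geometric triangulation with $\ell(\Gamma,E) = 0$. Then every $E$-interior face has a $U$-set.
\end{theorem}

In particular, every $E$-interior face with an interior partition is then a $U$-pyramid. In this case we can also say which entries of the local $h$-vector are forced to be nonzero.

\begin{theorem}\label{thm:partition}
Let $\Gamma$ be a geometric triangulation. Let $F$ be an $E$-interior face that is not a $U$-pyramid, with an interior partition $F = F_1 \sqcup F_2 \sqcup \A_F$. Then $|F| + |\A_F| \leq d$, and
\[
\ell_i(\Gamma,E) > 0 \quad \mbox{ for } \quad |F_1| + |\A_F| \leq i \leq d - |F_2| - |\A_F|.
\]
\end{theorem}

The next two results hold for all vertex-induced triangulations. The first gives a sufficient condition for vanishing, and it answers Stanley's question when $U$-sets of size greater than one do not occur.

\begin{theorem}\label{thm:iff}
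If every $E$-interior face is a $U$-pyramid, then $\ell(\Gamma,E) = 0$. The converse holds provided that no $E$-interior face has a $U$-set of size greater than one.
\end{theorem}

\noindent The proviso holds if no face contains an \emph{odd cycle}. By this we mean distinct vertices $w_i$ of the face and distinct elements $v_i \in V$, indexed by $\mathbb{Z}/j$ with $j \geq 3$ odd, such that $\sigma(w_i) \cap \{v_1, \ldots, v_j\} = \{v_i, v_{i+1}\}$. Indeed, Berge's two-coloring theorem for balanced matrices \cite{Ber72} then shows that $F \sm \A_F$ is always divisible. For instance, there are no odd cycles if $V$ can be ordered so that the carrier of every vertex is an interval.

\begin{theorem}\label{thm:shift}
Let $E' = E \sqcup G_1 \sqcup G_2$ be a face of $\Gamma$ with $\sigma(E \sqcup G_1) = \sigma(E \sqcup G_2)$. Then $\ell_{i + |G_1|}(\Gamma,E) \geq \ell_i(\Gamma,E')$ for all $i$.
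\end{theorem}

\noindent The case $G_1 = \emptyset$ is the monotonicity theorem \cite[Theorem~1.6]{LPS23} for vertex-induced triangulations.

\medskip

All four proofs use Stanley's bilinear form on the local face module \cite[Corollary~4.19]{Sta92}, which was studied further in \cite{LS25}. As in \cite{LPS22}, the task is to show that a specific class does not vanish. The main new step is Theorem~\ref{thm:selection}. It shows that every interior face supports a monomial of a special shape on which the degree map is nonzero, after a deformation of the linear system of parameters. We prove this by comparing the poles of the degree map with the jumps of a winding number. The idea of treating the coefficients of the parameters as variables is familiar from work on anisotropy \cite{PP20, KX23, LS25}.

\begin{remark}
These results have two limitations. First, \cite[Theorem~1.8]{LPS23} is stated for quasi-geometric homology triangulations. We do not know whether Theorems~\ref{thm:main} and~\ref{thm:partition} hold in that generality, or even for all vertex-induced triangulations. Second, we do not solve Stanley's problem in full. The necessary condition in Theorem~\ref{thm:main} is not sufficient (Example~\ref{ex:notsufficient}), and the sufficient condition in Theorem~\ref{thm:iff} is not necessary (Example~\ref{ex:graphs}).
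\end{remark}

The following family of faces shows what the theorems say in a simple case.

\begin{example}\label{ex:graphs}
Let $E = \emptyset$, and let $F$ be an interior face such that each $v \in V$ lies in the carriers of at most two vertices of $F$. Regard $v$ as an edge or a loop in a graph with vertex set $F$. Then $V_B$ is the edge set of the subgraph induced on $B$. The set $B$ is divisible when this subgraph is bipartite, and it is a $U$-set when this subgraph is exactly one cycle of odd length, possibly a loop. Each graph below comes from a face of a regular triangulation. To see this, choose affinely independent points with the required carriers, give them height zero, and give the vertices of the simplex generic positive heights.

Suppose the graph consists of $j \geq 3$ triangles sharing one vertex $w$, together with two loops at $w$. Then $|V| = 3j+2$, $\A_F = \{w\}$, and $|V_w| = 2$. Interior partitions exist and have $|F_1| = |F_2| = j$. None of them satisfies (i) or (ii). Theorem~\ref{thm:partition} gives $\ell_i > 0$ for $j+1 \leq i \leq 2j+1$.

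Suppose the graph is an odd cycle of length at least three with one edge doubled. Then $F$ has no interior partition and no $U$-set. By Theorem~\ref{thm:main}, every geometric triangulation containing $F$ has nonzero local $h$-vector.

Finally, suppose the graph is a cycle of odd length $n \geq 3$, and let $\Gamma$ be the regular triangulation constructed above. For $n = 3$ this is the triforce of \cite{dMGPSS20}. Every vertex has a carrier of size at most two, so every interior face has more than $n/2$ vertices. The local face module is therefore zero in degrees less than $n/2$, and $\ell(\Gamma,\emptyset) = 0$ by symmetry. The only apex set of $F$ is $F$ itself. Hence the size of the $U$-set in Theorem~\ref{thm:main} cannot be bounded.
\end{example}

\section{Preliminaries}\label{sec:prelim}

This section collects known facts about local face modules and degree maps, in the form in which they will be applied. Let $k$ be an infinite field.

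\subsection{Triangulations of simplices}

By a triangulation we mean a vertex-induced homology triangulation over $k$. Thus, for each nonempty $U \subset V$, the complex $\Gamma_U := \sigma^{-1}(2^U)$ is a homology ball of dimension $|U| - 1$ whose interior faces are those with carrier $U$. Such a triangulation is quasi-geometric; see \cite[\S 2.1]{LPS23} and \cite[\S 2.1]{LS25}. It is \emph{geometric} if it comes from a subdivision of the standard simplex in $\R^V$ into linear simplices. The local $h$-vector is
\[
\ell(\Gamma,E) = \sum_{\sigma(E) \subset U \subset V} (-1)^{|V| - |U|}\, h(\lk_{\Gamma_U}(E)).
\]
It does not depend on $k$, and it satisfies $\ell_i = \ell_{d-i}$ \cite[Theorem~2.1]{LPS23}.

\subsection{Special l.s.o.p.s and local face modules}

We write $k[K]$ for the face ring of a simplicial complex $K$, and $x^G$ for $\prod_{w \in G} x_w$. A \emph{special l.s.o.p.} for $k[\Gamma]$ consists of forms
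\[
\theta_v = \sum_w a_{w,v}\, x_w \qquad (v \in V)
\]
such that $a_{w,v} = 0$ for $v \notin \sigma(w)$, and such that the vectors $a_w \in k^V$ indexed by the vertices of any face are linearly independent. There is one with $a_{w,v} \neq 0$ for all $v \in \sigma(w)$; see \cite[Corollary~4.4]{Sta92} and the proof of \cite[Proposition~2.4]{LPS23}.

Fix a special l.s.o.p. For a face $E$, let $\Theta(E) \subset k[\lk_\Gamma(E)]_1$ be the space of forms $\sum_u \phi(a_u) x_u$, where $\phi$ is a linear functional on $k^V/\langle a_w : w \in E \rangle \cong k^d$. This space contains the restrictions of the $\theta_v$ with $v \notin \sigma(E)$. Extending these to a basis gives a special l.s.o.p.\ for $k[\lk_\Gamma(E)]$ in the sense of \cite[Definition~2.3]{LPS23}.

Let $I(E) \subset k[\lk_\Gamma(E)]$ be the ideal generated by the $x^F$ with $F$ an $E$-interior face. The \emph{local face module} $L(\Gamma,E)$ is the image of $I(E)$ in $k[\lk_\Gamma(E)]/(\Theta(E))$. By results of Stanley and Athanasiadis, its Hilbert function is $\ell(\Gamma,E)$; see \cite[Theorem~4.6]{Sta92} and \cite[\S 3]{LPS23}. In Section~\ref{sec:converse} we will use the following consequence of the resolution of $L(\Gamma,E)$ constructed in \cite{LPS23}.

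\begin{lemma}[{\cite[Remark~3.2]{LPS23}}]\label{lem:LPS}
Let $A$ be an $E$-interior face with $|V_w| \geq 2$ for every $w \in A$. Then $x^A$ is nonzero in $L(\Gamma,E)$.
\end{lemma}

\subsection{Degree maps}\label{ss:degree}

Let $K$ be a pure simplicial complex of dimension $r-1$, and let $z = \sum_T z_T [T]$ be an $(r-1)$-chain on $K$. Chains are augmented, so the boundary of a vertex is $[\emptyset]$, and we allow $r = 0$. Assign a vector $q_u \in k^r$ to each vertex $u$, in such a way that the matrix $q_T$ with columns $(q_u)_{u \in T}$ is invertible for every facet $T$. Let $\vartheta_1, \ldots, \vartheta_r \in k[K]_1$ be the coordinates of $\sum_u x_u q_u$.

Given a vector $\xi$ with $r$ entries in an extension of $k$, let $X_T$ be the point supported on $T$ with $\sum_{u \in T} X_{T,u}\, q_u = \xi$. Call $\xi$ \emph{admissible} if $X_{T,u} \neq 0$ for all facets $T$ and all $u \in T$. The next lemma is a version of Brion's formula \cite{Bri97}; see also \cite{AM16, KX23}. We prove it here because we need it for arbitrary chains.

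\begin{lemma}\label{lem:degree}
Let $M \subset k[K]$ be an ideal generated by monomials $x^G$ such that no face containing $G$ occurs in $\partial z$. There is a unique linear map $\int_z \colon M_r \to k$ that vanishes on $\sum_j \vartheta_j M_{r-1}$ and sends $x^T$ to $z_T/\det q_T$ for each facet $T$ with $x^T \in M$. For every admissible $\xi$,
\begin{equation}\label{eq:brion}
\int_z g = \sum_T \frac{z_T}{\det q_T} \cdot \frac{g(X_T)}{\prod_{u \in T} X_{T,u}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m \in M$ be a monomial with support $G$, and suppose $x_w^2$ divides $m$. Some linear combination $\vartheta$ of the $\vartheta_j$ restricts to $x_w$ on $G$. Since $m/x_w \in M$,
\begin{equation}\label{eq:move}
m \equiv (x_w - \vartheta) \cdot m/x_w \pmod{(\vartheta_1, \ldots, \vartheta_r) M}.
\end{equation}
The right side is a combination of monomials whose supports strictly contain $G$. Hence $M/(\vartheta_1, \ldots, \vartheta_r)M$ is spanned by squarefree monomials, which gives uniqueness.

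Now let $\xi$ be a vector of indeterminates. For $g \in M_i$, let $P(g) \in k(\xi)$ be the right side of \eqref{eq:brion}. It is homogeneous of degree $i - r$. Its poles are at most simple, and they lie on the hyperplanes $\det(q_G, \xi) = 0$, where $G$ is a face with $r-1$ vertices. If $T = (G,u)$, then $\det q_T \cdot X_{T,u} = \det(q_G,\xi)$, and on this hyperplane $X_T$ is a point $X_G$ supported on $G$ that does not depend on $u$. The residues of the terms with $T \supset G$ therefore add up to
\[
\pm (\partial z)_G \cdot \frac{g(X_G)}{\prod_{w \in G} X_{G,w}}.
\]
This is zero, because $g$ restricts to zero on $G$ whenever $(\partial z)_G \neq 0$. So $P(g)$ is a polynomial. It is constant if $i = r$ and zero if $i = r-1$. Finally, $P(\vartheta_j g) = \xi_j P(g)$ and $P(x^T) = z_T/\det q_T$, so $P$ has the required properties on $M_r$. We may then specialize $\xi$ to any admissible vector.
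\end{proof}

When $z$ is a cycle, we take $M = k[K]$. Next, choose an orientation of $\Gamma$, that is, a top-dimensional chain with all coefficients $\pm 1$ whose boundary involves no interior face. It induces an orientation of each link. Apply Lemma~\ref{lem:degree} to $\lk_\Gamma(E)$, with $M = I(E)$ and with $q_u$ the image of $a_u$ in $k^V/\langle a_w : w \in E\rangle \cong k^d$. We obtain a nonzero map $\int_E \colon I(E)_d \to k$, well defined up to a nonzero scalar.

If $E' = E \sqcup G$ is a face, then there is a constant $c \neq 0$ such that
\begin{equation}\label{eq:link}
\int_E x^G h = c \int_{E'} h \qquad \mbox{ for all } h \in I(E')_{d - |G|}.
\end{equation}
Indeed, each form in $\Theta(E')$ has the same product with $x^G$ as some form in $\Theta(E)$, so the left side vanishes on $\Theta(E') I(E')$. The values of the two sides on facets are proportional, and \eqref{eq:link} follows from uniqueness.

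For $E = \emptyset$, the following proposition is the nondegeneracy of Stanley's bilinear form \cite[Corollary~4.19]{Sta92}; see also \cite[\S 2.2]{LS25}.

\begin{proposition}\label{prop:pairing}
An element $g \in I(E)_i$ is nonzero in $L(\Gamma,E)$ if and only if $\int_E gh \neq 0$ for some $h \in I(E)_{d-i}$. Hence $\ell_i(\Gamma,E)$ is the rank of the pairing $I(E)_i \times I(E)_{d-i} \to k$ given by $(g,h) \mapsto \int_E gh$.
\end{proposition}

\begin{proof}
The link of $E$ is a homology ball or sphere whose interior faces are the $E$-interior faces. So $I(E)$ is the canonical module of its face ring \cite[Theorems~5.6.1 and~5.7.2]{BH98}. Put $R = k[\lk_\Gamma(E)]/(\Theta(E))$ and $N = I(E)/\Theta(E) I(E)$. Up to a shift in degree, $N \cong \operatorname{Hom}_k(R,k)$ as an $R$-module \cite[\S\S 3.3 and 3.6]{BH98}. Thus the top graded piece of $N$ is one-dimensional, and multiplication into this piece is a perfect pairing between $R$ and $N$. The top degree is $d$, since $N$ is spanned by squarefree monomials and $\int_E$ is nonzero.
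\end{proof}

\begin{lemma}\label{lem:criterion}
Let $m \in k[\Gamma]$ be a monomial of degree $|V|$ that is divisible by $x^E g_1 g_2$, where $g_1$ and $g_2$ are monomials in $I(E)$. If $\int_\emptyset m \neq 0$, then $\ell_i(\Gamma,E) > 0$ for all $i$ in the nonempty range $\deg g_1 \leq i \leq d - \deg g_2$.
\end{lemma}

\begin{proof}
Write $m = x^E g_1 g_2 m'$. Replace each factor $x_w$ of $m'$ with $w \in E$ by $x_w - \theta$, where $\theta \in \Theta(\emptyset)$ restricts to $x_w$ on $E$. This does not change the integral, since $x^E g_1 \in I(\emptyset)$. Variables indexed by vertices outside $E$ and its link are annihilated by $x^E$. By \eqref{eq:link}, there are therefore linear forms $h_1, \ldots, h_e$ in $k[\lk_\Gamma(E)]$, with $e = d - \deg g_1 - \deg g_2 \geq 0$, such that $\int_E g_1 g_2 h_1 \cdots h_e \neq 0$. Distribute the $h_j$ between $g_1$ and $g_2$, and apply Proposition~\ref{prop:pairing}.
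\end{proof}

\section{Winding numbers and nonvanishing of monomials}

The goal of this section is to construct the monomials to which Lemma~\ref{lem:criterion} will be applied. Let $H$ be an interior face of $\Gamma$, meaning that $\sigma(H) = V$. A \emph{selection} for $H$ is a surjective map $s \colon V \to H$ such that $v \in \sigma(s(v))$ for all $v$. Its monomial is $x^s := \prod_{v \in V} x_{s(v)}$.

\begin{theorem}\label{thm:selection}
Let $H$ be an interior face of a geometric triangulation $\Gamma$, and let $k = \R(t_v : v \in V)$. There are a special l.s.o.p.\ for $k[\Gamma]$ and a selection $s$ for $H$ such that $\int_\emptyset x^s \neq 0$.
\end{theorem}

The geometry enters only through a winding number. In the setting of \S\ref{ss:degree}, suppose that $z$ is a cycle with integer coefficients and that the $q_u$ are real. For an admissible $\xi \in \R^r$, put
\[
\wind(z,q) := \sum_{T \,:\, \xi \in \operatorname{cone}(q_T)} z_T \sgn \det q_T.
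\]
This is the class of the image of $z$ in $\widetilde H_{r-1}(\R^r \sm \{0\}) = \mathbb{Z}$, so it does not depend on $\xi$. It is additive in $z$ and locally constant in $q$. If $r \geq 1$ and the vectors $q_u$ at the vertices of $z$ lie in an open half-space, then it is zero.

\begin{proposition}\label{prop:winding}
Let $z$ be an integral $(r-1)$-cycle on a pure $(r-1)$-dimensional complex $K$. Let $p_u \in \R^V_{\geq 0}$ for each vertex $u$, and let $(\eta_v)_{v \in V}$ be vectors spanning $\R^r$. Put
\begin{equation}\label{eq:qy}
q_u(t) := \sum_{v \in V} t_v\, p_{u,v}\, \eta_v, \qquad y_v := \sum_u p_{u,v}\, x_u.
\end{equation}
Suppose that, at $\1 = (1, \ldots, 1)$, we have $\det q_T(\1) \neq 0$ for all facets $T$ and $\wind(z,q(\1)) \neq 0$. Then there is a subset $D \subset V$ such that $(\eta_v)_{v \in D}$ is a basis of $\R^r$ and
\[
\int_z \prod_{v \in D} y_v \neq 0 \quad \mbox{ in } \R(t).
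\]
\end{proposition}

We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Let $p_w \in \R^V_{\geq 0}$ be the position of the vertex $w$ in the standard simplex. Its support is $\sigma(w)$. Define
\[
a_{w,v} := p_{w,v} \ \mbox{ for } w \in H, \qquad a_{u,v} := t_v\, p_{u,v} \ \mbox{ for } u \notin H.
\]
These vectors are linearly independent on each face, because they are so at $t = \1$. Hence they define a special l.s.o.p.\ over $k$.

Let $K = \lk_\Gamma(H)$, with its orientation $z$, and let $r = |V| - |H|$. Choose a surjection $\R^V \to \R^r$ with kernel $\langle p_w : w \in H \rangle$, and let $\eta_v$ be the image of the standard basis vector $e_v$. For a vertex $u$ of $K$, the image of $a_u$ is $q_u(t)$. Since $H$ is an interior face of a geometric triangulation, the vectors $q_u(\1)$ realize $K$ as a complete simplicial fan. Thus $\wind(z,q(\1)) = \pm 1$. By Proposition~\ref{prop:winding} and \eqref{eq:link}, there is a basis $(\eta_v)_{v \in D}$ with $\int_\emptyset x^H \prod_{v \in D} y_v \neq 0$.

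Put $\varphi_v = \sum_{w \in H} p_{w,v} x_w$. We have $x^H \theta_v = x^H(\varphi_v + t_v y_v)$ in $k[\Gamma]$, and $x^H \in I(\emptyset)$. Therefore $\int_\emptyset x^H \prod_{v \in D} \varphi_v \neq 0$. Expanding the product, we find vertices $s(v) \in H$ for $v \in D$, with $v \in \sigma(s(v))$, such that
\[
\int_\emptyset x^H \prod_{v \in D} x_{s(v)} \neq 0.
\]
The vectors $p_w$ for $w \in H$ and $e_v$ for $v \in D$ form a basis of $\R^V$. So the square matrix $(p_{w,v})_{w \in H,\, v \notin D}$ is invertible. A nonzero term of its determinant gives a bijection $s \colon V \sm D \to H$ with $v \in \sigma(s(v))$. Together, the two maps form a selection with $x^s = x^H \prod_{v \in D} x_{s(v)}$.
\end{proof}

We will prove Proposition~\ref{prop:winding} by induction on $r$. The induction passes through cycles on which the original vectors may be degenerate, so we begin with a perturbation.

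Let $W$ be the vertex set of $K$. Choose a real matrix $(p'_{u,v})_{u \in W, v \in V}$ with positive entries and with all minors nonzero, and put $p^\epsilon = p + \epsilon p'$. Fix a countable subfield $k_0 \subset \R$ containing the entries of $p$, $p'$, and the $\eta_v$. Call a point $\tau \in \R^V$ \emph{generic} if its coordinates are algebraically independent over $k_0$; they may be negative. Let $\cO \subset k_0(t,\epsilon)$ be the localization of $k_0(t)[\epsilon]$ at $(\epsilon)$, and write $\overline f \in k_0(t)$ for the residue of $f \in \cO$.

Now let $0 \leq \rho \leq r$, and let $\eta = (\eta_v)_{v \in V}$ be \emph{any} family spanning $k_0^\rho$. A subset $D \subset V$ is a \emph{basis of $\eta$} if $(\eta_v)_{v \in D}$ is a basis of $k_0^\rho$. Define $q_u$ and $y_v$ by \eqref{eq:qy}, with $p^\epsilon$ in place of $p$. For every $\rho$-element subset $T \subset W$, the Cauchy--Binet formula gives
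\begin{equation}\label{eq:CB}
\det q_T = \sum_{D \text{ a basis of } \eta} \det(\eta_D) \det(p^\epsilon_{T,D}) \prod_{v \in D} t_v,
\end{equation}
and each coefficient in this sum is a nonzero polynomial in $\epsilon$. We may therefore work on the complex of all subsets of $W$ of size at most $\rho$. For an integral $(\rho-1)$-cycle $z$ on this complex, a basis $D$, and a generic $\tau$, define
\[
\lambda_D(z,\eta) := \int_z \prod_{v \in D} y_v \in k_0(t,\epsilon), \qquad \omega(z,\eta;\tau) := \wind\big(z, q(\tau,\epsilon)\big) \ \mbox{ for } 0 < \epsilon \ll 1.
\]
The second definition makes sense because no $\det q_T(\tau,\epsilon)$ vanishes for small $\epsilon > 0$. Both quantities are additive in $z$.

\begin{lemma}\label{lem:induction}
For all $\rho$, $\eta$, and $z$ as above, the following hold.
\begin{enumerate}
\item We have $\lambda_D(z,\eta) \in \cO$ for every basis $D$.
\item If $\overline{\lambda_D(z,\eta)} = 0$ for every basis $D$, then $\omega(z,\eta;\tau) = 0$ for every generic $\tau$.
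\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho = 0$, then $z = c[\emptyset]$ and $\lambda_\emptyset = \omega = c$. Let $\rho \geq 1$, and assume the lemma for $\rho - 1$. We will show that $\lambda_D$ and $\omega$ satisfy parallel recursions.

Fix $v$ with $\eta_v \neq 0$. A change of coordinates on $k_0^\rho$ multiplies each $\lambda_D$ by a nonzero constant and $\omega$ by a sign, so we may assume that $\eta_v = e_1$. Let $\eta'$ and $q'$ be obtained from $\eta$ and $q$ by deleting the first coordinate. The bases of $\eta'$ are the sets $D \sm v$, where $D$ is a basis of $\eta$ containing $v$. Since $\eta'_v = 0$, nothing defined in terms of $\eta'$ depends on $t_v$.

For $T = (u_1, \ldots, u_\rho)$, let $\kappa = \kappa_T$ be the point supported on $T$ with coordinates
\[
\kappa_i := (-1)^{i-1} \det q'_{T \sm u_i}.
\]
These are nonzero by \eqref{eq:CB}, and Cramer's rule gives
\begin{equation}\label{eq:cramer}
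\sum_i \kappa_i\, q_{u_i} = (\det q_T)\, e_1.
\end{equation}
The first coordinate of \eqref{eq:cramer} shows that $\det q_T$ has degree at most one in $t_v$, and that the coefficient of $t_v$ is $y_v(\kappa)$. This coefficient is nonzero by \eqref{eq:CB}, since $v$ lies in a basis. Hence
\begin{equation}\label{eq:root}
\det q_T = y_v(\kappa)\,(t_v - f_T),
\end{equation}
for some $f_T \in k_0(t,\epsilon)$ that does not involve $t_v$.

\smallskip
\emph{The recursion for $\lambda_D$.} For $g$ of degree $\rho - 1$, the degree map of the cycle $\partial [T]$ with respect to $q'$ is
\[
\int_{\partial[T]} g = \frac{g(\kappa)}{\kappa_1 \cdots \kappa_\rho}.
\]
Indeed, the right side vanishes on multiples of the coordinates of $\sum_u x_u q'_u$, by \eqref{eq:cramer}. It sends $x^{T \sm u_i}$ to $(-1)^{i-1}/\det q'_{T \sm u_i}$ and all other squarefree monomials to zero. So the formula follows from the uniqueness in Lemma~\ref{lem:degree}.

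By \eqref{eq:cramer}, the vector $\xi = e_1$ is admissible for $q$, with $X_T = \kappa_T/\det q_T$. Substituting this into \eqref{eq:brion} and using \eqref{eq:root}, we obtain
\begin{equation}\label{eq:reclambda}
\lambda_D(z,\eta) = \sum_T z_T\, \frac{\lambda_{D \sm v}(\partial[T],\eta')}{t_v - f_T} \qquad \mbox{ for every basis } D \ni v.
\end{equation}
If $f_T \in \cO$, then $t_v - f_T$ is a unit of $\cO$. If $f_T \notin \cO$, then $1/(t_v - f_T)$ lies in the maximal ideal of $\cO$. By induction, $\lambda_D(z,\eta) \in \cO$. Since $v$ may be chosen in any given basis, this proves (1).

For $h \in k_0(t_{v'} : v' \neq v)$, let $z_h$ be the sum of the terms $z_T[T]$ with $f_T \in \cO$ and $\overline{f_T} = h$. Reducing \eqref{eq:reclambda} modulo $\epsilon$ gives
\begin{equation}\label{eq:partial}
\overline{\lambda_D(z,\eta)} = \sum_h \frac{\overline{\lambda_{D \sm v}(\partial z_h,\eta')}}{t_v - h}.
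\end{equation}

\smallskip
\emph{The recursion for $\omega$.} Evaluate everything at a generic $\tau$ and a small $\epsilon > 0$. Up to scaling, $\kappa$ is the only linear relation among the vectors $q'_{u_1}, \ldots, q'_{u_\rho}$. If the $\kappa_i$ do not all have the same sign, then these vectors lie in an open half-space, and $\omega(\partial[T],\eta';\tau) = 0$. If the $\kappa_i$ have a common sign, then these vectors are the rays of a complete fan, and $\omega(\partial[T],\eta';\tau)$ is that sign. In the second case $y_v(\kappa)$ also has that sign, because the entries of $p^\epsilon$ are positive.

By \eqref{eq:cramer}, the vector $e_1$ lies in $\operatorname{cone}(q_T)$ if and only if every $\kappa_i$ has the sign of $\det q_T$. By \eqref{eq:root}, this happens if and only if the $\kappa_i$ have a common sign and $\tau_v > f_T(\tau,\epsilon)$. Computing the winding number with $\xi = e_1$, we get
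\[
\omega(z,\eta;\tau) = \sum_{T \,:\, \tau_v > f_T(\tau,\epsilon)} z_T\, \omega(\partial[T],\eta';\tau).
\]
Let $\epsilon \to 0^+$. If $f_T \in \cO$, then $f_T(\tau,\epsilon)$ tends to $\overline{f_T}(\tau)$, which differs from $\tau_v$ because $\tau$ is generic. If $f_T \notin \cO$, then $f_T(\tau,\epsilon)$ tends to $+\infty$ or to $-\infty$, and which of these occurs does not depend on $\tau_v$. Therefore
\begin{equation}\label{eq:recomega}
\omega(z,\eta;\tau) = C + \sum_{h \,:\, \tau_v > h(\tau)} \omega(\partial z_h,\eta';\tau),
\end{equation}
where $C$ depends only on the coordinates of $\tau$ other than $\tau_v$.

\smallskip
\emph{Proof of \textup{(2)}.} Suppose that all $\overline{\lambda_D(z,\eta)}$ vanish. The numerators in \eqref{eq:partial} do not involve $t_v$, so they all vanish, by the uniqueness of partial fractions. This holds for every basis $D \sm v$ of $\eta'$. By induction, $\omega(\partial z_h,\eta';\tau) = 0$ for every $h$ and every generic $\tau$. By \eqref{eq:recomega}, the function $\omega(z,\eta;\cdot)$ takes the same value at any two generic points that differ only in the coordinate $v$. We have shown this for each $v$ with $\eta_v \neq 0$, and it is trivial when $\eta_v = 0$.

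Choose a linear functional $\phi$ on $\R^\rho$ that is nonzero on every nonzero $\eta_v$. Given a generic $\tau$, choose $\tau' \in \R^V$ whose coordinates are algebraically independent over $k_0(\tau)$ and satisfy $\tau'_v\, \phi(\eta_v) > 0$ whenever $\eta_v \neq 0$. We can pass from $\tau$ to $\tau'$ through generic points by changing one coordinate at a time. Hence $\omega(z,\eta;\tau) = \omega(z,\eta;\tau')$. The latter is zero, since $\phi(q_u(\tau',\epsilon)) > 0$ for all $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:winding}]
Apply Lemma~\ref{lem:induction} with $\rho = r$ and the given $z$ and $\eta$. The winding number is locally constant, so $\omega(z,\eta;\tau) = \wind(z,q(\1)) \neq 0$ for generic $\tau$ close to $\1$. Hence $\overline{\lambda_D(z,\eta)} \neq 0$ for some basis $D$. Compute $\lambda_D(z,\eta)$ by \eqref{eq:brion}, with $\xi$ a vector of indeterminates. Only facets of $K$ contribute, and their determinants remain nonzero at $\epsilon = 0$. So we may set $\epsilon = 0$ in each term. This identifies $\overline{\lambda_D(z,\eta)}$ with the integral in the statement.
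\end{proof}

\section{Apex sets and interior partitions}

Theorems~\ref{thm:main} and~\ref{thm:partition} now reduce to factoring the monomial $x^s$ as in Lemma~\ref{lem:criterion}. An interior partition provides such a factorization directly.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Let $s$ be the selection for $F \sqcup E$ given by Theorem~\ref{thm:selection}. If $v \in V_w$, then $w$ is the only vertex of $F \sqcup E$ whose carrier contains $v$, so $s(v) = w$. Since $F$ is not a $U$-pyramid, every apex has at least two preimages under $s$. Since $s$ is also surjective, $x^s$ is divisible by
\[
x^E x^F x^{\A_F} = x^E \cdot x^{F_1 \sqcup \A_F} \cdot x^{F_2 \sqcup \A_F}.
\]
Both assertions follow from Lemma~\ref{lem:criterion}.
\end{proof}

For a general face, we obtain the factorization by coloring a directed graph. This is modeled on Seymour's use of strongly connected digraphs to describe the minimal non-two-colorable hypergraphs with equally many edges and vertices \cite{Sey74}. The lemma does not require $\Gamma$ to be geometric.

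\begin{lemma}\label{lem:coloring}
Let $F$ be an $E$-interior face with no $U$-set, and let $s$ be any selection for $F \sqcup E$. Then $x^s$ is divisible by $x^E g_1 g_2$ for some monomials $g_1, g_2 \in I(E)$.
\end{lemma}

\begin{proof}
Form a digraph on $V$ with an arrow $v \to v'$ whenever $v \neq v'$ and $v' \in \sigma(s(v))$. Call a two-coloring of a subset $S \subset V$ \emph{good} if every element of $S \sm \sigma(E)$ receives an arrow from an element of $S$ of the other color.

Suppose $V = C_1 \sqcup C_2$ is a good coloring. Let $g_i$ be the product of the $x_{s(v)}$ with $v \in C_i$ and $s(v) \in F$. Each $v' \notin \sigma(E)$ lies in $\sigma(s(v'))$, and also in $\sigma(s(v))$ for some $v$ of the other color. Neither $s(v')$ nor $s(v)$ is in $E$. Hence $g_1, g_2 \in I(E)$. The remaining factors of $x^s$ include $x^E$, since $s$ is surjective. So it suffices to find a good coloring of $V$.

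If there is an arrow from $v \in S$ to $v' \notin S$, then a good coloring of $S$ extends to $S \cup \{v'\}$, by giving $v'$ the color opposite to that of $v$. Every element of $V$ can be reached from a strongly connected component that receives no arrows from outside. It is therefore enough to show that each such component $R$ has a nonempty subset with a good coloring.

If $R$ contains an element of $\sigma(E)$, take that element alone. If $s(v) = s(v')$ for distinct $v, v' \in R$, then there are arrows in both directions between $v$ and $v'$, and we give them opposite colors. In the remaining case, $s$ maps $R$ bijectively onto a subset $B \subset F$. Each fiber of $s$ lies in a single strongly connected component, so $s^{-1}(B) = R$.

We claim that $V_B = R$. If $v \notin R$, then $s(v) \notin B$, and so $v \notin V_B$. Conversely, let $v' \in R$, and suppose that $v' \in \sigma(w)$ with $w \in F \sqcup E$. Write $w = s(v)$. Then $v = v'$ or $v \to v'$, so $v \in R$ and $w \in B$. Since $\Gamma$ is vertex-induced, $v' \in V_B$. This proves the claim, and in particular $|V_B| = |B|$.

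Next, we show that $B \sm w_0$ is divisible for every $w_0 = s(v_0) \in B$. Color the elements of $R$ by the parity of their directed distance from $v_0$, and transfer this coloring to $B$ by $s$. Each $v \in R \sm v_0$ lies in the carriers of two vertices of $B$ of different colors, namely the images of $v$ and of its predecessor on a shortest path from $v_0$. Also $v_0 \in \sigma(w_0)$. If $B'$ is either color class of $B \sm w_0$, it follows that no element of $R$ lies in $V_{B'}$. Since $V_{B'} \subset V_B = R$, we get $V_{B'} = \emptyset$, as required.

As $B$ is not a $U$-set, it must itself be divisible. Write $B = B_1 \sqcup B_2$ with $V_{B_1} = V_{B_2} = \emptyset$. Each element of $R = V_B$ then lies in the carrier of a vertex of $B_1$ and in the carrier of a vertex of $B_2$. Hence $R = s^{-1}(B_1) \sqcup s^{-1}(B_2)$ is a good coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
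Suppose that $F$ is an $E$-interior face with no $U$-set. Theorem~\ref{thm:selection} gives a special l.s.o.p.\ and a selection $s$ for $F \sqcup E$ with $\int_\emptyset x^s \neq 0$. By Lemmas~\ref{lem:coloring} and~\ref{lem:criterion}, $\ell(\Gamma,E) \neq 0$.
\end{proof}

\begin{example}\label{ex:notsufficient}
The converse of Theorem~\ref{thm:main} is false. Let $V = \{1,2,3,4\}$ and $E = \emptyset$, and choose points $a$, $b$, $c$ with carriers $\{1,2\}$, $\{1,3\}$, $\{2,3,4\}$. Cut off the corner $1ab4$ of the tetrahedron, and triangulate the rest by coning from $c$, so that the facets are
\[
1ab4, \quad abc4, \quad abc2, \quad ac24, \quad bc23, \quad bc34.
\]
The facet $abc4$ has the $U$-set $\{a,b,c\}$. The faces $ab4$, $1ab4$, $abc$, and $abc2$ have an apex $w$ with $V_w = \{4\}$. Every other interior face contains $c$ and exactly one vertex $w \in \{a,b\}$, and has $V_w = \{1\}$. Thus every interior face has a $U$-set. However, there are no interior vertices, two interior edges, and one vertex with carrier of size three. So $\ell_2 = 2 - 1 = 1$, by \cite[Example~2.3]{Sta92}.
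\end{example}

\section{Vanishing and monotonicity for vertex-induced triangulations}\label{sec:converse}

It remains to prove Theorems~\ref{thm:iff} and~\ref{thm:shift}. Here $\Gamma$ need not be geometric, and we fix a special l.s.o.p.\ with $a_{w,v} \neq 0$ whenever $v \in \sigma(w)$.

Call a monomial in $k[\lk_\Gamma(E)]$ a \emph{double cover} if each $v \in V \sm \sigma(E)$ lies in the carriers of at least two of its factors, counted with multiplicity. Every double cover lies in $I(E)$. The following lemma uses rewriting rules similar to those in \cite[\S 2.3]{LS25}.

\begin{lemma}\label{lem:maximal}
Suppose that $\int_E m \neq 0$ for some double cover $m$ of degree $d$. Then there is an $E$-interior face $F$ that is not a $U$-pyramid and satisfies $|F| + |\A_F| = d$ and $\int_E x^F x^{\A_F} \neq 0$.
\end{lemma}

\begin{proof}
Choose such an $m$ whose support $F$ is maximal under inclusion. Then $F$ is $E$-interior, and each apex appears in $m$ with exponent at least two. So $x^F x^{\A_F}$ divides $m$. Moreover, $x^F x^{\A_F}$ is itself a double cover.

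Suppose that $x_w x^F x^{\A_F}$ divides $m$ for some $w \in F$. Then $m/x_w$ is a double cover, so \eqref{eq:move} expresses $\int_E m$ in terms of integrals of double covers with strictly larger support. These integrals vanish, which is a contradiction. Hence $m = x^F x^{\A_F}$.

Suppose now that $V_w = \{v\}$. Then $\theta_v/a_{w,v}$ restricts to $x_w$ on $F$, and we may use it as $\vartheta$ in \eqref{eq:move}. This expresses $\int_E m$ in terms of the integrals of the monomials $x_u m/x_w$ with $u \notin F$ and $v \in \sigma(u)$. Each nonzero monomial of this form is a double cover. Indeed, $v$ lies in the carriers of $w$ and $u$, and every other element of $\sigma(w) \sm \sigma(E)$ lies in the carrier of a second vertex of $F$. This again contradicts maximality, so $F$ is not a $U$-pyramid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Suppose that $\ell(\Gamma,E) \neq 0$. By Proposition~\ref{prop:pairing}, there are monomials $g, h \in I(E)$ with $\int_E gh \neq 0$. Their product is a double cover, so Lemma~\ref{lem:maximal} gives an $E$-interior face that is not a $U$-pyramid. This proves the first assertion.

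For the converse, assume that all $U$-sets have size one, and let $F$ be an $E$-interior face that is not a $U$-pyramid. Put $G = F \sm \A_F$ and $E' = E \sqcup G$. By Lemma~\ref{lem:LPS}, the monomial $x^{\A_F}$ is nonzero in $L(\Gamma,E')$. By Proposition~\ref{prop:pairing} and \eqref{eq:link}, there is a monomial $h \in I(E')$ such that
\begin{equation}\label{eq:dual}
\int_E x^F h \neq 0.
\end{equation}
We check that $x^F h$ is a double cover. Let $v \notin \sigma(E)$. If $v \in \sigma(G)$, then $v$ lies in the carriers of two vertices of $F$, because $G$ contains no apex. Otherwise $v \notin \sigma(E')$, so $v$ lies in the carrier of a vertex of $\A_F$ and in the carrier of a factor of $h$.

Let $F'$ be the face given by Lemma~\ref{lem:maximal}. It is not a $U$-pyramid, so by our assumption it has no $U$-set. The vectors $a_w$ for $w \in F' \sqcup E$ are linearly independent, so the carriers of these vertices have a system of distinct representatives. Since $F' \sqcup E$ is interior, this extends to a selection $s$ for $F' \sqcup E$. As in the proof of Theorem~\ref{thm:partition}, the monomial $x^E x^{F'} x^{\A_{F'}}$ divides $x^s$. Both have degree $|V|$, so they are equal, and $\int_\emptyset x^s \neq 0$ by \eqref{eq:link}. Lemmas~\ref{lem:coloring} and~\ref{lem:criterion} now give $\ell(\Gamma,E) \neq 0$.
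\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Since $\Gamma$ is vertex-induced, $\sigma(E \sqcup G_1) = \sigma(E \sqcup G_2) = \sigma(E')$. Let $g, h \in I(E')$ be monomials of degrees $i$ and $|V| - |E'| - i$. Then $x^{G_1} g$ and $x^{G_2} h$ lie in $I(E)$, and \eqref{eq:link} gives
\[
\int_E (x^{G_1} g)(x^{G_2} h) = c \int_{E'} gh,
\]
with $c \neq 0$ independent of $g$ and $h$. Write the pairings of Proposition~\ref{prop:pairing} as matrices in the monomial bases. Up to the factor $c$, the matrix for $E'$ in degree $i$ is a submatrix of the matrix for $E$ in degree $i + |G_1|$. Comparing ranks proves the theorem.
\end{proof}

\begin{remark}
The construction of $h$ in \eqref{eq:dual} uses only that $F$ is not a $U$-pyramid. Suppose that $F$ also has an interior partition with $\sigma(F_1) \subset \sigma(F_2 \sqcup E)$. Then $x^F h$ is the product of $x^{F_1 \sqcup \A_F}$ and $x^{F_2} h$, and both factors lie in $I(E)$. Hence $\ell_{|F_1| + |\A_F|}(\Gamma,E) > 0$. The condition on carriers in case (ii) of the introduction implies $\sigma(F_1) \subset \sigma(F_2 \sqcup E)$, so that case extends to all vertex-induced triangulations.
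\end{remark}

\end{document}
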